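\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Q}{{\cal Q}}

\title{Finite orbits of abelian semigroups of branched coverings of $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every abelian semigroup of orientation preserving $C^1$ branched coverings of $S^2$ has a finite orbit. This extends the existence of finite orbits for commuting diffeomorphisms, due to Franks, Handel and Parwani, to maps of every positive degree. We also construct, for each $n$, a branched covering and a homeomorphism of $S^2$ that commute and have no orbit with $n$ or fewer points. Thus the bound of two points known for diffeomorphisms fails for topological branched coverings, and no other constant can replace it.
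\end{abstract}

\section{Introduction and Notation}

The {\em orbit} of a point $x$ under a semigroup $\F$ of self maps of a space is the set $\{x\}\cup\{f(x): f\in\F\}$. If $\F$ is abelian and has a finite orbit, then a smallest such orbit is permuted by every $f\in\F$, and so consists of common periodic points.

We are interested in the semigroup $\B$ of orientation preserving branched coverings $S^2\to S^2$. These are the maps that have the form $z\mapsto z^k$, $k\ge1$, in suitable oriented topological charts at each point and its image. A point is {\em critical} if $k>1$. We write $\B^1$ for the subsemigroup of maps that are local $C^1$ diffeomorphisms away from their critical points. It contains all non-constant rational maps, and its elements of degree one form the group $\Diff^1_+(S^2)$.

Following work of Bonatti \cite{Bon} and Handel \cite{Han}, Franks, Handel and Parwani \cite[Theorem 1.1]{FHP} showed that every abelian subgroup of $\Diff^1_+(S^2)$ has an orbit with at most two points. Rib\'on extended this to nilpotent groups \cite{Rib}, and obtained finite orbits for such groups on all compact surfaces of non-zero Euler characteristic \cite{Rib2}. These proofs place the maps in Thurston normal form relative to their fixed point sets, which requires the maps to be invertible.

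Much less is known without invertibility. Commuting maps of an interval need not have a common fixed point \cite{Boy,Hun}, although they have a common periodic point if they are $C^1$ \cite{Sch}. Commuting rational maps have a finite orbit because a rational map other than the identity has finitely many fixed points. By contrast, the fixed point set of an element of $\B^1$ may contain circles and Cantor sets on which a commuting map has no periodic points. Our main result is that a finite orbit always exists nevertheless.

\begin{thm}\label{main}
Every abelian subsemigroup $\F$ of $\B^1$ has a finite orbit. If $\F$ contains a map $h$ of degree at least two, then the cardinality of this orbit can be bounded in terms of $h$ alone.
\end{thm}

The semigroup need not be finitely generated, and nothing is assumed about the orbits of the critical points. Theorem~\ref{main} comes from a purely topological statement about the whole centralizer
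\[
Z(h)=\{g\in\B: gh=hg\}.
\]
Let $X=X(h)$ be the space of sequences $a=(a_0,a_1,\dots)$ in $S^2$ with $h(a_{n+1})=a_n$, and let $\pi_n(a)=a_n$. Each $g\in Z(h)$ acts on $X$ coordinatewise by a map $\hat g$.

\begin{thm}\label{reduction}
If $h\in\B$ has degree at least two, then at least one of the following holds.
\begin{enumerate}
\item $Z(h)$ has a finite orbit.
\item The maps $\hat g$, $g\in Z(h)$, are homeomorphisms of $X$. The group $G$ that they generate has a finite index subgroup $G_0$ which acts on $\R^2$, preserving orientation and a non-empty compact set, and there is a $G_0$-equivariant continuous map $\R^2\to X$. If $h\in\B^1$, then those elements of $G_0$ that lie in the group generated by $\{\hat g: g\in Z(h)\cap\B^1\}$ act by $C^1$ diffeomorphisms.
\end{enumerate}
\end{thm}

When $\F$ contains a non-invertible map, smoothness is needed only to apply a known fixed point theorem to this planar action. The same argument gives a nilpotent version.

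\begin{cor}\label{nilpotent}
If $h\in\B^1$ has degree at least two and commutes with every element of a nilpotent subgroup $H$ of $\Diff^1_+(S^2)$, then the semigroup generated by $h$ and $H$ has a finite orbit.
\end{cor}

For finitely generated abelian groups, \cite[Section 7]{FHP} obtains an orbit with at most two points from an arbitrary finite orbit. It is natural to ask whether this can be done for branched coverings. In the topological category the answer is no.

\begin{thm}\label{example}
For every $n$ there are commuting maps $h\in\B$ and $\sigma\in\Homeo_+(S^2)$ such that every orbit of the semigroup they generate has more than $n$ points.
\end{thm}

The construction of $\sigma$ repeats a fixed twist on arbitrarily small disks and does not produce a diffeomorphism. We conjecture that in Theorem~\ref{main} there is always an orbit with at most two points, but we have not proved this.

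Our proof of Theorem~\ref{reduction} takes place on the regular leaves of $X$. These were introduced for rational maps by Lyubich and Minsky \cite{LM}; see also \cite{CCG}. For a rational map the leaves are simply connected, apart from Herman rings. For a topological branched covering they need not be, and the main work, in Section~\ref{sec:leaf}, is to get around this. The curves that arise there are Levy cycles, familiar from the postcritically finite theory (see \cite{BD}).

Until Section~\ref{sec:example}, $h\in\B$ has degree $d\ge2$. We write $\deg(f,x)$ for the local degree of $f\in\B$ at $x$ and $V(f)$ for its finite set of critical values. Note that $V(fg)=V(f)\cup f(V(g))$. Define
\[
P_0=\bigcup_{n\ge1}V(h^n)=\bigcup_{j\ge0}h^j(V(h)),\qquad P=\overline{P_0},\qquad \Omega=S^2\setminus P.
\]
Then $h(P)\subset P$, and $h^n:h^{-n}(\Omega)\to\Omega$ is a covering map for each $n$.

\section{The Postcritical Set}

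The arguments of this section are in the spirit of Ritt's study of commuting rational maps \cite{Ritt}. For a treatment of fiber products of topological branched coverings, see Pakovich \cite{Pak}.

\begin{lemma}\label{shared}
If $g\in Z(h)$ then $V(g)\subset P_0$ and $g(P_0)\subset P_0$.
\end{lemma}

\begin{proof}
Suppose that $c$ is critical for $g$ and that $g(c)\notin P_0$. If $h^n(y)=c$ then $h^n(g(y))=g(c)$, so $\deg(h^n,g(y))=1$. Computing the local degree of $h^ng=gh^n$ at $y$ in two ways gives
\[
\deg(g,y)=\deg(g,c)\deg(h^n,y)\ge \deg(h^n,y)+1 .
\]
Summing over $y\in h^{-n}(c)$ and using the Riemann--Hurwitz formula, we get $2\deg g-2\ge d^n$ for all $n$, which is absurd. Hence $V(g)\subset P_0$. Applying this to $gh^n$ gives $g(V(h^n))\subset V(gh^n)\subset P_0$.
\end{proof}

\begin{lemma}\label{periodic}
If $z\in P$ is periodic for $h$, then its $Z(h)$-orbit is finite.
\end{lemma}

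\begin{proof}
Choose $v\in V(h)$ such that $z$ is in the closure of the $h$-orbit of $v$. Call two points of $P_0$ equivalent if their $h$-orbits meet. There are at most $|V(h)|$ classes, and $g(v)\in P_0$ for all $g\in Z(h)$ by Lemma~\ref{shared}.

If $g(v)$ and $g'(v)$ are equivalent, then $h^ig(v)=h^jg'(v)$ for some $i$ and $j$. The maps $h^ig$ and $h^jg'$ then agree on the $h$-orbit of $v$, and hence at $z$. Since $g(z)$ and $g'(z)$ are $h$-periodic, they lie on the same cycle. The orbit of $z$ is therefore contained in at most $|V(h)|$ cycles of $h$.
\end{proof}

In proving Theorem~\ref{reduction} we may therefore assume, as we do through Section~\ref{sec:leaf}, that
\begin{description}
\item[$(*)$] $P$ contains no periodic point of $h$.
\end{description}

\begin{lemma}\label{divisor}
For each $g\in Z(h)$ there are $m\ge0$ and $g'\in Z(h)$ such that $g'g=gg'=h^m$.
\end{lemma}

\begin{proof}
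Pull back the standard complex structure by $g$. With respect to the resulting structure,
\[
Y=\{(x,y)\in S^2\times S^2: g(x)=g(y)\}
\]
is an algebraic curve. Let $C_0,\dots,C_r$ be its irreducible components, where $C_0$ is the diagonal. The map $h\times h$ is continuous and finite-to-one, and it sends $Y$ into $Y$. Remove from $C_i$ the finitely many points whose images lie on two different components. What remains is connected and dense in $C_i$. It follows that $h\times h$ maps each $C_i$ into a single $C_j$.

Suppose that an iterate of $h\times h$ maps some $C_i$, $i\neq0$, into itself. By B\'ezout's theorem $C_i\cap C_0$ is non-empty and finite. It is mapped into itself by this iterate, so it contains a point $(c,c)$ with $c$ periodic for $h$. The point $c$ is critical for $g$, since otherwise $Y$ would coincide with $C_0$ near $(c,c)$. By Lemma~\ref{shared}, $g(c)$ is then a periodic point of $h$ in $P$, contrary to $(*)$.

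Thus $(h\times h)^m(Y)\subset C_0$ for some $m$. This says that $h^m=g'g$ for a map $g'$, which is continuous because $g$ is a quotient map. The map $g'$ is open and finite-to-one, so it is a branched covering by Sto\"\i low's theorem. It preserves orientation because $g$ and $h$ do. Finally, $g'hg=h^{m+1}=hg'g$ and $gg'g=h^mg$. As $g$ is onto, $g'h=hg'$ and $gg'=h^m$.
\end{proof}

The map $\hat h$ is a homeomorphism of $X$, with $\pi_n\hat h^{-1}=\pi_{n+1}$. By Lemma~\ref{divisor} every $\hat g$ is a homeomorphism too, with inverse $\hat g'\hat h^{-m}$. Let $G$ be the group generated by the maps $\hat g$. It contains $\hat h$ in its center. By Lemma~\ref{shared} and the formula for $\hat g^{-1}$, it preserves the set
\[
\hat P=\{a\in X: a_n\in P\text{ for all }n\}.
\]

\section{Leaves}

We recall the regular part of $X$ from \cite{LM}, and prove the properties that we need in the topological setting. The definitions and Lemma~\ref{leaves} apply to any element of $\B$ and do not use $(*)$.

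\begin{defn}
Suppose that $B_n$, $n\ge N$, are connected open subsets of $S^2$ and that $h$ maps each $B_{n+1}$ homeomorphically onto $B_n$. The set
\[
\{a\in X: a_n\in B_n\text{ for all }n\ge N\}
\]
is called a {\em plaque}. We denote the union of all plaques by $\cR$.
\end{defn}

For $n\ge N$ the projection $\pi_n$ maps the plaque bijectively onto $B_n$. The set $B_{n+1}$ is open and closed in $h^{-1}(B_n)$, so it is the component of $h^{-1}(B_n)$ containing $a_{n+1}$ for any $a$ in the plaque. In particular, two plaques through a point contain a common smaller plaque through that point.

We give $\cR$ the topology that has the plaques as a basis. With the projections as charts, $\cR$ is an oriented Hausdorff surface. If $h\in\B^1$ it is a $C^1$ surface, because the changes of chart are iterates of $h$ at non-critical points and their inverses. The components of $\cR$ are called {\em leaves}. Each leaf is second countable by the Poincar\'e--Volterra theorem, since $\pi_0$ has discrete fibers on it.

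Keeping only every $k$th coordinate identifies $X(h)$ with $X(h^k)$. This identification respects plaques, and $h$ and $h^k$ have the same set $P$. We are therefore free to replace $h$ by an iterate when we study $\cR$.

\begin{lemma}\label{leaves}
The following hold.
\begin{enumerate}
\item If $Y$ is locally connected and $\alpha:Y\to X$ is continuous with image in $\cR$, then $\alpha$ is continuous as a map to $\cR$.
\item If $W\subset\cR$ is compact, then $\pi_n$ is injective on $W$ for all large $n$.
\item The set $\cR^0=X\setminus\hat P$ is an open subset of $\cR$. If $W\subset \cR^0$ is compact, then $\pi_n(W)\subset\Omega$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha(y)$ lie in the plaque defined by $(B_n)_{n\ge N}$. Choose a connected neighborhood $U$ of $y$ with $\pi_N\alpha(U)\subset B_N$. Since $B_{n+1}$ is a component of $h^{-1}(B_n)$, induction shows that $\pi_n\alpha(U)\subset B_n$ for all $n\ge N$.

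(2) Cover $W$ by finitely many plaques. For large $n$, $\pi_n$ is injective on each of them, so the set
\[
\{(a,b)\in W\times W: a\ne b,\ a_n=b_n\}
\]
is compact. These sets decrease with $n$ and have empty intersection. Hence they are eventually empty.

(3) Suppose that $a_N\notin P$, and let $B_N\subset\Omega$ be an open disk containing $a_N$. Its successive lifts along $a_{N+1},a_{N+2},\dots$ define a plaque that contains $a$ and misses $\hat P$. The last assertion holds because the open sets $\pi_n^{-1}(\Omega)$ increase with $n$ and cover $\cR^0$.
\end{proof}

By (2), every compact subsurface of a leaf embeds in $S^2$. Moreover no leaf is a sphere when $d\ge2$. Indeed, $\pi_n$ and $\pi_{n+1}$ would map such a leaf homeomorphically onto $S^2$ for large $n$, making $h$ injective.

\begin{lemma}\label{action}
The group $G$ acts on $\cR$ by orientation preserving homeomorphisms and preserves $\cR^0$. If $h\in\B^1$ and $g\in Z(h)\cap\B^1$, then $\hat g$ acts by a $C^1$ diffeomorphism.
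\end{lemma}

\begin{proof}
Let $g'g=h^m$ as in Lemma~\ref{divisor}, and let $(B_n)_{n\ge N}$ define a plaque. For $n\ge N+m$ the map $h^m$, and hence also $g$, is injective on $B_n$. Since $hg=gh$, the map $h$ sends $g(B_{n+1})$ homeomorphically onto $g(B_n)$. Thus $\hat g$ carries plaques onto plaques, and in the charts $\pi_n$ it is given by $g$ on a set containing no critical point of $g$. The maps $\hat g'$ and $\hat h^{-1}$ also carry plaques onto plaques, so the same is true of $\hat g^{-1}$. The lemma follows.
\end{proof}

\section{Nielsen Classes}\label{sec:nielsen}

We will need to follow periodic points through a deformation of $h$. Let $\phi_t$, $0\le t\le1$, be an isotopy of $S^2$ that starts at the identity and is supported in a compact subset of $\Omega$. Put $h_t=h\phi_t$.

By homotopy lifting there are isotopies $\phi_t^{(n)}$, each starting at the identity and supported in a compact subset of $\Omega$, such that
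\[
\phi_t^{(0)}=\phi_t,\qquad h\phi_t^{(n+1)}=\phi_t^{(n)}h .
\]
Let $\theta_{0,t}$ be the identity and let $\theta_{n,t}=\phi_t^{(n-1)}\cdots\phi_t^{(0)}$. Then $h\theta_{n+1,t}=\theta_{n,t}h_t$, so
\[
\Theta_t:X(h_t)\to X,\qquad (a_n)\mapsto(\theta_{n,t}(a_n)),
\]
is a homeomorphism under which plaques correspond to plaques.

Define $F_t=\Theta_t\hat h_t\Theta_t^{-1}$. Then $F_0=\hat h$ and $\pi_0F_t=h_t\pi_0$. Each $F_t$ preserves $\cR$, and $(a,t)\mapsto F_t(a)$ is continuous on $\cR\times[0,1]$ by Lemma~\ref{leaves}(1). A fixed point $x$ of $h_t^q$ has exactly one backward $h_t$-orbit that is fixed by $\hat h_t^q$. Hence there is exactly one fixed point $s(x,t)$ of $F_t^q$ in $\pi_0^{-1}(x)$.

\begin{lemma}\label{continuity}
Fix $q\ge1$ and let $\Sigma=\{(x,t)\in S^2\times[0,1]:h_t^q(x)=x\}$. Then $s$ is a continuous map from the compact set $\Sigma$ to $\cR^0$.
\end{lemma}

\begin{proof}
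Let $(x,t)\in\Sigma$. Since $h_t=h$ on the forward invariant set $P$, $(*)$ implies that $x\in\Omega$. So $s(x,t)$ lies in a plaque $\hat B\subset\cR^0$ that $\pi_0$ maps homeomorphically onto a disk about $x$.

For $(y,t')\in\Sigma$ close to $(x,t)$, let $b$ be the point of $\hat B$ over $y$. By continuity $F_{t'}^q(b)\in\hat B$. This point also lies over $y$, so it equals $b$. Thus $s(y,t')=b$, which depends continuously on $y$.
\end{proof}

Taking the constant isotopy, we see that $\Fix(\hat h^q)$ is a compact subset of the surface $\cR^0$. It is non-empty because the Lefschetz number of $h^q$ is $d^q+1$.

A {\em Nielsen path} for $\hat h^q$ is a path $\alpha$ in $\cR^0$, with endpoints in $\Fix(\hat h^q)$, such that $\hat h^q\alpha$ is homotopic to $\alpha$ in $\cR^0$ relative to its endpoints. Two fixed points are in the same {\em Nielsen class} if they are joined by a Nielsen path. Each fixed point has a neighborhood in which every path between fixed points is a Nielsen path. There are therefore finitely many classes, and each is compact. The group $G$ permutes them, because it preserves $\cR^0$ and commutes with $\hat h$.

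\begin{defn}
A Nielsen class of $\hat h^q$ is {\em good} if every closed Nielsen path based at one of its points is contractible in $\cR$.
\end{defn}

Note that Nielsen paths are defined in $\cR^0$, while the contraction may use the larger surface $\cR$.

\section{Existence of a Good Class}\label{sec:leaf}

We first give a criterion for leaves to be simply connected.

\begin{lemma}\label{disk}
Let $g\in\B$, and let $c$ be a simple closed curve with $g(c)=c$ and $c\cap V(g)=\emptyset$. Let $D$ be a component of $S^2\setminus c$. Suppose that some component $E$ of $g^{-1}(D)$ is a Jordan domain with $\overline E\subset D$. Then the set $\Lambda$ of points $a$ in the regular part of $X(g)$ such that $a_n\in E$ for all large $n$ is a union of simply connected leaves.
\end{lemma}

\begin{proof}
The set $g^{-1}(c)$ is a disjoint union of simple closed curves, two of which are $c$ and $\partial E$. We claim that each regular point $a$ lies in a plaque $(B_n)_{n\ge N}$ with $B_n\cap\partial E=\emptyset$ for all $n>N$.

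If some coordinate of $a$ is not in $c$, then neither is any later one, and we can choose the plaque so that $B_N\cap c=\emptyset$. By induction $B_n$ misses $g^{-1}(c)$ for all $n>N$. If all coordinates of $a$ lie in $c$, choose the plaque so that $B_N\cap c$ is connected. Then $B_{N+1}\cap g^{-1}(c)$ is connected and contains $a_{N+1}$, so it equals $B_{N+1}\cap c$. By induction the same holds for all $n>N$. This proves the claim.

For such a plaque, each $B_n$ with $n>N$ is either contained in $E$ or disjoint from $E$. The plaque is therefore either contained in $\Lambda$ or disjoint from it. So $\Lambda$ is a union of leaves, and each compact subset of $\Lambda$ is mapped into $E$ by $\pi_n$ for all large $n$.

Let $\gamma$ be a simple closed curve in $\Lambda$. By Lemma~\ref{leaves}(2), for large $n$ the set $\gamma_n=\pi_n(\gamma)$ is a simple closed curve in $E$, and $g$ maps $\gamma_{n+1}$ homeomorphically onto $\gamma_n$. Let $\Delta_n\subset E$ be the closed disk bounded by $\gamma_n$. Since $g$ is open, $g(\Delta_{n+1})$ is a compact subset of $D$ that has non-empty interior and whose frontier lies in $\gamma_n$. Hence it equals $\Delta_n$, and interior points go to interior points. The map $g:\Delta_{n+1}\to\Delta_n$ has degree one and all its local degrees are positive, so it is a homeomorphism.

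The sequences with $a_n\in\Delta_n$ for all these $n$ now form a closed disk in $X(g)$ whose interior is a plaque and whose boundary is $\gamma$. By Lemma~\ref{leaves}(1), $\gamma$ is contractible in its leaf. A connected surface in which all simple closed curves are contractible is simply connected.
\end{proof}

\begin{prop}\label{good}
Some iterate of $\hat h$ has a good Nielsen class.
\end{prop}

\begin{proof}
We may assume that $\hat h$ has a closed Nielsen path $\alpha$ that is not contractible in $\cR$. We will use $\alpha$ to find a periodic point of $\hat h$ in a simply connected leaf. The class of such a point is good.

\medskip\noindent
{\bf Step 1.} {\em A periodic simple closed curve.}
Let $M$ be the component of $\cR^0$ that contains $\alpha$. The homeomorphism $\hat h$ preserves $M$ and the free homotopy class of $\alpha$ in $M$. Let $W\subset M$ be the compact subsurface filled by $\alpha$. If $\alpha$ is homotopic to a power of a simple closed curve, $W$ is an annular neighborhood of that curve. Otherwise it is a regular neighborhood of the geodesic representative of $\alpha$, for a complete hyperbolic metric, together with the disk components of its complement. It is a standard fact that the isotopy class of $W$ depends only on the free homotopy class of $\alpha$ (compare \cite[Lemma 2.12]{FHP}). Hence some iterate of $\hat h$ preserves the oriented homotopy class in $M$ of every component of $\partial W$.

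The surface $W$ is planar, so its fundamental group is normally generated by its boundary curves. Since $\alpha$ is not contractible in $\cR$, some component $\gamma$ of $\partial W$ is not contractible in $\cR$. Replacing $h$ by an iterate, we may assume that $\gamma$ and $\hat h^{-1}(\gamma)$ are homotopic in $M$ as oriented curves. Homotopic essential simple closed curves in an orientable surface are related by a compactly supported ambient isotopy \cite{Eps}. So there is such an isotopy $\psi_t$ of $M$, starting at the identity, with $\psi_1(\gamma)=\hat h^{-1}(\gamma)$ as oriented curves.

\medskip\noindent
{\bf Step 2.} {\em Deforming $h$ so that the curve is invariant.}
Let $U$ be a relatively compact open subset of $M$ containing $\gamma$ and the support of $\psi_t$. By Lemma~\ref{leaves}, $\pi_n$ embeds $U$ in $\Omega$ for large $n$. After moving $\gamma$, $U$ and $\psi_t$ by $\hat h^{-n}$, we may assume that this holds for $n=0$.

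Define $\phi_t=\pi_0\psi_t\pi_0^{-1}$ on the open set $\pi_0(U)$, and extend it by the identity. We use the notation of Section~\ref{sec:nielsen} for this isotopy. Put $f=h_1$, $c_n=\pi_n(\gamma)$ and $c=c_0$. On $\gamma$ we have $f\pi_0=\pi_0\hat h\psi_1$. Thus $f$ maps $c$ to itself by an orientation preserving homeomorphism. Since $c\subset\Omega$, it contains no critical value of any iterate of $f$, and $f$ locally preserves each side of $c$.

Uniqueness of path lifting gives $\phi_t^{(n)}\pi_n=\pi_n\psi_t$ on $\gamma$. So $\phi_1^{(n)}(c_n)=c_{n+1}$, and hence $\theta_{n,1}(c)=c_n$. As $h$ maps each $c_{n+1}$ homeomorphically onto $c_n$, it follows that $\Theta_1$ maps the set of backward $f$-orbits contained in $c$ onto $\gamma$.

\medskip\noindent
{\bf Step 3.} {\em A disk that maps over itself.}
Let $D_1$ and $D_2$ be the components of $S^2\setminus c$. We claim that each contains a component of $f^{-1}(c)$. If $D_i$ did not, then $f$ would map $\overline{D_i}$ homeomorphically onto itself. The backward $f$-orbits contained in $\overline{D_i}$ would then be sent by $\Theta_1$ to a closed disk whose interior is a plaque and whose boundary is $\gamma$. By Lemma~\ref{leaves}(1), $\gamma$ would be contractible in $\cR$, a contradiction.

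An innermost component of $f^{-1}(c)$ in $D_i$ bounds a Jordan domain $E_i$ with $\overline{E_i}\subset D_i$. The map $f$ sends $E_i$ properly onto $D_{j(i)}$ for some $j(i)\in\{1,2\}$. Choose $i$ with $j(j(i))=i$. Let $D=D_i$, and let $E$ be a component of $E_i\cap f^{-1}(E_{j(i)})$. Under a branched covering between disks, the preimage of a Jordan domain whose boundary avoids the critical values is a union of Jordan domains. So $g=f^2$, $c$, $D$ and $E$ satisfy the hypotheses of Lemma~\ref{disk}. Let $\Lambda\subset X(f^2)=X(f)$ be the set given by that lemma. Then $\Theta_1(\Lambda)$ is a union of simply connected leaves of $\cR$.

Identify $\overline D$ with the closed unit disk. For $x\in\partial E$ we have $|g(x)|=1>|x|$, so $g(x)-x$ and $g(x)$ have the same winding number along $\partial E$. The fixed point index of $g$ on $E$ is therefore the degree of $g:E\to D$, which is positive.

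\medskip\noindent
{\bf Step 4.} {\em Returning to $h$.}
Apply Lemma~\ref{continuity} with $q=2$. Since a union of leaves is open and closed in $\cR$, the set
\[
\Sigma'=\{(x,t)\in\Sigma: s(x,t)\in\Theta_1(\Lambda)\}
\]
is compact and open in $\Sigma$. Its slice at $t=1$ is $\Fix(g)\cap E$. By homotopy invariance of the fixed point index \cite{Dold}, the index of $h_t^2$ on the slice of $\Sigma'$ at time $t$ does not depend on $t$. It is positive by Step 3, so the slice at $t=0$ contains a point $x$. Then $s(x,0)$ is a fixed point of $\hat h^2$ in a simply connected leaf.
\end{proof}

\section{Proofs of Theorem~\ref{reduction} and Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{reduction}]
If $(*)$ fails then (1) holds by Lemma~\ref{periodic}. Assume $(*)$, and let $N$ be a good Nielsen class for some $\hat h^q$, as given by Proposition~\ref{good}. Its stabilizer $G_0$ has finite index in $G$ and preserves the leaf $L$ that contains $N$. Since $L$ is orientable and is not a sphere, its universal cover $\tilde L$ is homeomorphic to $\R^2$. If $h\in\B^1$, it is $C^1$ diffeomorphic to $\R^2$.

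Call two points of $\tilde L$ lying over $N$ equivalent if they are joined by a lift of a Nielsen path. Each equivalence class projects onto $N$. Since $N$ is good, the projection is injective. Its inverse is continuous, because short paths between nearby fixed points are Nielsen paths. Thus the equivalence classes are compact, and the covering translations permute them simply transitively. Let $\tilde N$ be one of them.

Each $g\in G_0$ takes Nielsen paths to Nielsen paths, so its lifts to $\tilde L$ permute the equivalence classes. Exactly one lift $\tilde g$ preserves $\tilde N$. By uniqueness, $g\mapsto\tilde g$ is an action of $G_0$ on $\tilde L$. It preserves the compact set $\tilde N$, and the map $\tilde L\to L\subset X$ is equivariant. The statements about orientation and smoothness follow from Lemma~\ref{action}.
\end{proof}

We now use the following result. It is \cite[Theorem 1.2]{FHP} for abelian groups and \cite[Theorem 1.3]{Rib} in general.

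\begin{thm}[Franks--Handel--Parwani, Rib\'on]\label{plane}
A finitely generated nilpotent subgroup of $\Diff^1_+(\R^2)$ that preserves a non-empty compact set has a global fixed point.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{nilpotent}]
If every element of the abelian semigroup $\F$ has degree one, then $\F$ generates an abelian subgroup of $\Diff^1_+(S^2)$, which has an orbit with at most two points by \cite[Theorem 1.1]{FHP}. Otherwise fix $h\in\F$ of degree at least two. For the corollary, let $\F$ be the semigroup generated by $h$ and $H$. In both cases $\F\subset Z(h)\cap\B^1$.

If alternative (1) of Theorem~\ref{reduction} holds, we are done. So assume (2), and let $m=[G:G_0]$. This number depends only on $h$.

Suppose first that $\F$ is finitely generated. The maps $\hat f$, $f\in\F$, generate a finitely generated nilpotent subgroup $G'$ of $G$. By Theorem~\ref{plane}, its finite index subgroup $G'\cap G_0$ fixes a point of $\R^2$, and hence a point $a\in X$. The $G'$-orbit of $a$ has at most $m$ points, and so does the $\F$-orbit of $\pi_0(a)$.

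In general, consider the finitely generated subsemigroups $\F_1\subset\F$ that contain $h$. For each of them, the set of points whose $\F_1$-orbit has at most $m$ elements is closed, and we have just seen that it is non-empty. These sets have the finite intersection property. Any point in their intersection has an $\F$-orbit with at most $m$ elements.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{sec:example}

It is known that twists about a Thurston obstruction with eigenvalue one can commute with a branched covering up to isotopy; see \cite[Section 4.3]{Pil}. We use this mechanism, but arrange that the maps commute exactly, and that $h$ moves the annuli on which the twist is trivial around a long cycle. We may assume that $n\ge2$.

\medskip\noindent
{\bf Step 1.} {\em An interval map.}
Let $\ell=2n+4$, $k=(\ell+2)\,n!$ and $I=[-1/k,\ell+1/k]$. Choose a continuous map $p:I\to[1,\ell-1]$ with the following properties.
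\begin{itemize}
\item It takes integer values on $I\cap\frac1k\Z$, and it is affine with slope $\pm k$ between consecutive points of this set.
\item It is increasing in a neighborhood of each point of $I\cap\frac1{n!}\Z$.
\item It satisfies $p(2j)=2j+2$ for $1\le j\le n$, and $p(t)=2$ for all other $t\in I\cap\frac1{n!}\Z$.
\end{itemize}
To see that $p$ exists, note that its values on $\frac1k\Z$ form a walk with steps $\pm1$. There are $\ell+2$ steps between consecutive points of $\frac1{n!}\Z$. The first and last are prescribed, and the other $\ell$ must join two given odd numbers within $[1,\ell-1]$. This is possible because $\ell$ is even.

Call $t\in I$ {\em special} if it is a turning point of $p$ or an endpoint of $I$. Special points lie in $\frac1k\Z\setminus\frac1{n!}\Z$, so they have order greater than $n$ in $\R/\Z$. Between consecutive special points, $p(t)\equiv\pm kt$ mod $1$. Every integer in $I$ is eventually mapped into the cycle $2,4,\dots,2n+2$, which has length $n+1$.

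\medskip\noindent
{\bf Step 2.} {\em The map $h$.}
For $t\in I\cap\Z[1/k]$, let $e(t)$ be the least $e\ge0$ with $k^et\in\Z$. Replace each such $t$ by a closed interval $J_t$ of length $k^{-2e(t)}$. These lengths are summable, so we obtain a compact interval $J$ and a monotone collapsing map $\tau:J\to I$.

Let $S^2$ be the annulus $\R/\Z\times J$, with coordinates $(\theta,s)$, with each boundary circle collapsed to a pole. We measure lengths using $d\theta^2+ds^2$, and we regard $\tau$ as a function on $S^2$. Let $A_t$ be the part of $S^2$ lying over $J_t$. It is a disk if $t$ is an endpoint of $I$, and an annulus otherwise. Define
\[
\sigma_0(\theta,s)=(\theta+\tau(s),s).
\]
This twist is the identity on the set $Y=\bigcup_{v\in I\cap\Z}A_v$.

On the open interval between two consecutive special points, $p$ lifts under $\tau$ to a strictly monotone continuous map $\tilde p$ that is affine on each $J_t$. Over this interval define
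\[
h(\theta,s)=(\pm k\theta,\tilde p(s)),
\]
where the sign is that of the slope of $p$. Here $h$ is an orientation preserving local homeomorphism with $\tau h=p\tau$ and $h\sigma_0=\sigma_0h$. Since $e(p(t))=e(t)-1$ when $e(t)\ge1$, it multiplies the lengths of paths in the complement of $Y$ by at least $k$.

It remains to define $h$ on $A_t$ for special $t$. Let $v=p(t)$. The formulas above extend to $\partial A_t$, and they send all of $\partial A_t$ to a single boundary circle of $A_v$. Let $\Delta_t$ be the closed disk that is bounded by the other boundary circle of $A_v$ and does not contain $A_v$. Extend $h$ to a branched covering $A_t\to A_v\cup\Delta_t$ of the form
\[
h(\theta,s)=w(k\theta,s).
\]
Here $w$ is a homeomorphism of disks if $t$ is an endpoint of $I$, and a branched covering of degree two from an annulus to a disk if $t$ is a turning point. We choose $w$ so that the critical values of $h|_{A_t}$ lie in the interior of $A_v$. This defines $h\in\B$.

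The set $A_t\cap h^{-1}(\Delta_t)$ is a union of disjoint closed disks, which we call {\em small disks}. They lie in the interior of $A_t$ and avoid the poles, and each is mapped homeomorphically onto $\Delta_t$. The group of rotations by multiples of $1/k$ permutes them freely. In particular, each has period greater than $n$ under $\sigma_0$.

The disk $\Delta_t$ admits orientation preserving embeddings in the plane with arbitrarily small Lipschitz constant. By the Schoenflies theorem we can therefore precompose $w$ with a homeomorphism, supported away from $\partial A_t$ and the poles, so that the branches of $h^{-1}$ from $\Delta_t$ to the small disks multiply lengths by at most $1/2$.

Let $\Q$ be the union of all the small disks. If $t$ is special, then $h\sigma_0=h$ on $A_t$ and $h(A_t\setminus\Q)\subset Y$. Hence $h\sigma_0=\sigma_0h$ on $S^2\setminus\Q$.

\medskip\noindent
{\bf Step 3.} {\em The map $\sigma$.}
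The set $Y$ is forward invariant under $h$ and disjoint from $\Q$. It contains $V(h)$ and $h(\partial\Q)$. So $\Q_j=h^{-j}(\Q)$ is a finite union of disjoint closed disks that miss $Y$, each mapped homeomorphically onto a small disk by $h^j$.

For $j\ge1$, a component of $\Q_j$ either lies in the interior of a small disk or misses every special $A_t$. In both cases the branch of $h^{-1}$ onto it multiplies lengths by at most $1/2$. Each small disk has finite intrinsic diameter, being a Lipschitz image of some $\Delta_t$. Hence there is a constant $C$ such that the components of $\Q_j$ have diameter at most $C2^{-j}$.

Let $\sigma_1$ agree with $\sigma_0$ off $\Q$, and on each small disk $Q$ put
\[
\sigma_1=(h|_{\sigma_0(Q)})^{-1}\sigma_0h .
\]
Since $\sigma_0$ preserves each $\Delta_t$ and fixes its boundary pointwise, $\sigma_1$ is a homeomorphism. It satisfies $h\sigma_1=\sigma_0h$. Write $\sigma_1=\eta_0\sigma_0$, where $\eta_0$ is supported in $\Q$ and preserves each small disk.

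Let $\eta_j$ be the homeomorphism supported in $\Q_j$ that equals $(h^j|_Q)^{-1}\eta_0h^j$ on each component $Q$ of $\Q_j$. Define $\sigma_{j+1}=\eta_j\sigma_j$. From $h\eta_{j+1}=\eta_jh$ we obtain, by induction,
\[
h\sigma_{j+1}=\sigma_jh .
\]
In particular $h^j\sigma_j=\sigma_0h^j$, so $\sigma_j$ permutes the components of $\Q_j$. The uniform distances from $\sigma_{j+1}$ to $\sigma_j$ and from $\sigma_{j+1}^{-1}$ to $\sigma_j^{-1}$ are therefore at most $C2^{-j}$. Thus $\sigma_j$ converges uniformly to some $\sigma\in\Homeo_+(S^2)$, and $h\sigma=\sigma h$.

Every $\eta_j$ preserves every small disk, so $\sigma$ permutes the small disks in the same way as $\sigma_0$. If $x\notin\bigcup_j\Q_j$, then $h^j\sigma_0(x)=\sigma_0h^j(x)\notin\Q$ for all $j$. In that case every $\eta_j$ fixes $\sigma_0(x)$, and so $\sigma(x)=\sigma_0(x)$.

\medskip\noindent
{\bf Step 4.} {\em There is no small orbit.}
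Suppose that an orbit $O$ of the semigroup generated by $h$ and $\sigma$ has at most $n$ points. Each point of $O$ has $\sigma$-period at most $n$, so $O$ misses $\Q$. Since $h(O)\subset O$, it misses every $\Q_j$. Hence $\sigma=\sigma_0$ on $O$.

Let $x\in O$. If $x$ is a pole, then $h(x)\in V(h)\subset Y$. Otherwise $\tau(x)$ has order at most $n$ in $\R/\Z$, so $\tau(x)\in\frac1{n!}\Z$ and again $h(x)\in Y$. On $Y$ we have $\tau h=p\tau$. By Step 1, $\tau$ therefore takes at least $n+1$ values on the $h$-orbit of $h(x)$, which is contained in $O$. This contradiction completes the proof. \qed

\end{document}
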